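\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}

\title{On the number of rational preperiodic points of $z^2+c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c$ be an element of a number field $K$, and let $s$ be the number of
places of $K$ which are archimedean or at which $c$ is not integral.
In 2007, Benedetto showed that $z^2+c$ has $O(s\log 2s)$ preperiodic points
in~$K$. Using Runge's method, we replace this bound by $(2+o(1))\log_2 s$
whenever the height of $c$ exceeds an absolute constant times $s\log 2s$.
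The new bound does not depend on~$K$, and in this generality its leading
term is best possible. Over~$\Q$, the height is always at least of order
$s\log s$, so that our hypothesis asks only for a larger constant.
We do not prove the uniform boundedness conjecture of Morton and Silverman,
which remains open for this family.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, and let $f(z)=z^2+c$ with $c\in K$. A point of $K$
is \emph{preperiodic} if its orbit under $f$ is finite. Such points have
bounded height, so their number $N$ is finite. The following statement is a
case of the conjecture made by Morton and Silverman \cite{MS} in 1994.

\begin{conjecture}\label{ubc}
The number $N$ is bounded in terms of $[K:\Q]$ alone.
\end{conjecture}

\noindent
This is not known even for $K=\Q$. Rational cycles of length~4 were excluded
by Morton \cite{Mo2}, and those of length~5 by Flynn, Poonen and Schaefer
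\cite{FPS}; Stoll \cite{St} excluded length~6 conditionally. For fixed~$K$,
Looper \cite{Lo} deduced a bound independent of $c$ from a generalization of
the $abc$ conjecture. Recently R.~Zhang \cite{Zh} proved such a bound
unconditionally for $z^d+c$ with $d\ge4$. His argument produces points on
Fermat curves of exponent $d-1$, and so does not apply when $d=2$.

For $d=2$, the unconditional bounds involve the places of bad reduction.
Let $s\ge1$ be the number of places of $K$ which are archimedean or at which
$c$ is not integral. Call and Goldstine \cite{CG} gave a bound over $\Q$ which
is exponential in~$s$. This was much improved by Benedetto
\cite[Theorem~7.1]{Be}:

\begin{theorem}\label{ben}
One has $N=O(s\log 2s)$, with an implied constant depending only on $[K:\Q]$.
\end{theorem}

\noindent
To our knowledge, this is the best order of magnitude in the literature. (It
has been extended to rational maps by J.~W.~Yap; see the introduction
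of~\cite{Zh} for a survey.)

In this article we reduce the bound to a logarithm, provided that $c$ is not
too small. Let $h$ be the absolute logarithmic Weil height. Our hypothesis is
\begin{equation}
h(c)>C\,s\log 2s, \tag{$\star$}
\end{equation}
where $C$ is a sufficiently large, effectively computable, absolute constant.
By the period of a point we always mean its exact period.

\begin{theorem}\label{per}
If $(\star)$ holds, then every periodic point of $f$ in $K$ has period less
than $\log_2 s+6$.
\end{theorem}

\begin{theorem}\label{count}
If $(\star)$ holds, then for every $\epsilon>0$ one has
\[ N\le(2+\epsilon)\log_2 s+C_\epsilon, \]
where $C_\epsilon$ is effectively computable and depends only on $\epsilon$.
\end{theorem}

\noindent
None of the constants depends on $K$ or on its degree. We shall see in \S4
that the coefficients $1$ and $2$ of $\log_2s$ cannot be lowered.

The essential point is the size of the right side of $(\star)$. For fixed $K$
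and~$s$, Theorem~\ref{ben} leaves finitely many configurations of preperiodic
points. By Faltings's theorem, those which are parametrized by curves of genus
at least~2 occur for finitely many~$c$; but this gives no estimate for~$h(c)$.
On the other hand, let $c$ be a rational number whose denominator has $\omega$
prime factors. Then $s=\omega+1$, and trivially
\[ h(c)\ge\log\omega!=(1+o(1))\,s\log s . \]
Thus $(\star)$ asks that the height exceed its trivial lower bound by a
constant factor. Put differently, every $c\in\Q$ of large height $h$ has
$\omega\le(1+o(1))h/\log h$, and our theorems apply as soon as $\omega$ is
less than a small fixed multiple of $h/\log h$.

Theorems \ref{per} and \ref{count} are proved by Runge's method, in the form
for several places which is due to Bombieri \cite{Bo}. Bilu and Parent
\cite{BP} applied this method to the modular curves attached to split Cartan
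subgroups, and Levin \cite{Le} applied it in dynamics to curves of iterated
preimages. It requires many rational points at infinity. That the curves of
periodic points of $z^2+c$ have such points, indexed by sequences of signs, is
well known \cite{Bou,Mo1,St}. We use also the irreducibility theorems of
Bousch \cite{Bou} and Doyle \cite{Do}.

The difficulty is that Runge's bound depends on the curve, while the curve of
points of period $p$ has degree about~$2^p$. We therefore do not work on this
curve. Instead, we construct one auxiliary polynomial for each segment of the
cycle of length about $\log_2s$. Under $(\star)$, the polynomials attached to
successive segments must have a branch in common. These branches fit together
to form a periodic point of small degree over a function field, and this
bounds~$p$.

\section{Expansions at infinity}

Choose $\tau$ with $\tau^2=-16c$, and let $K'=K(\tau)$, which we regard as a
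subfield of~$\C$. The substitution $w=4z$ transforms $f$ into
\[ g(w)=(w^2-\tau^2)/4 . \]
We shall count the preperiodic points of $g$ in~$K'$. We write
$g_T(W)=(W^2-T^2)/4$ for the same polynomial with a variable $T$ in place
of~$\tau$. From now on, all implied constants are absolute and effective.
Since $h(c)\le2h(\tau)+\log16$, any estimate $h(\tau)=O(s\log2s)$ contradicts
$(\star)$ when $C$ is large enough.

For a place $v$ of $K'$, let $|\cdot|_v$ extend the usual absolute value or
the usual $\ell$-adic absolute value of~$\Q$. Let $w$ be preperiodic, and let
$M$ be the maximum of $|\cdot|_v$ on its orbit. The relation
$w^2=\tau^2+4g(w)$, applied at a point where the maximum is attained, gives
\begin{equation}\label{size}
M\le\max(1,|\tau|_v)\quad(v\text{ finite}),\qquad
M\le|\tau|_v+4\quad(v\text{ archimedean}).
\end{equation}
Call $v$ \emph{large} if it is finite with $|\tau|_v>1$, or archimedean with
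$|\tau|_v\ge32$. There are at most $2s$ large places. Under $(\star)$ there is
at least one, since otherwise $h(\tau)\le\log32$.

Let $u$ be a variable. The symbol $\sqrt{1+4u}$ denotes the binomial series,
which lies in $1+2u\Z[[u]]$. For a sequence of signs
$\sigma=(\sigma_0,\sigma_1,\dots)$, let $\sigma'=(\sigma_1,\sigma_2,\dots)$.
There is a unique family of series $Y_\sigma\in\Z[[u]]$ with
\begin{equation}\label{rec}
Y_\sigma=\sigma_0\sqrt{1+4uY_{\sigma'}} .
\end{equation}
Indeed, one starts from the zero family and iterates \eqref{rec}; each
iteration determines one further coefficient. By induction, the iterates are
holomorphic and bounded by $2$ on the complex disc $|u|<1/16$. Hence the same
is true of the~$Y_\sigma$.

\begin{lemma}
Let $v$ be large. To each preperiodic point $w\in K'$ one can attach a Laurent
series $\widehat w$, of the form $u^{-1}Y_\sigma$, which converges
$v$-adically at $u=1/\tau$ with sum~$w$. These series satisfy
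\[ \widehat{-w}=-\widehat w,\qquad
\widehat w^{\,2}=u^{-2}+4\,\widehat{g(w)} . \]
Moreover $|w/2|_v>1$.
\end{lemma}

\begin{proof}
Put $y_i=g^i(w)/\tau$, so that $y_i^2=1+4y_{i+1}/\tau$. Let $B$ be the closed
disc about $0$ in $K'_v$ of radius $1$ if $v$ is finite, and of radius $2$ if
$v$ is archimedean. By \eqref{size}, the $y_i$ lie in~$B$. The function
$\phi(y)=\sqrt{1+4y/\tau}$ maps $B$ into itself and does not vanish there. It
is a contraction, of ratio at most $|\tau|_v^{-1}$ in the finite case and at
most $1/2$ in the archimedean case.

There are unique signs $\sigma_i$ with $y_i=\sigma_i\phi(y_{i+1})$. The values
at $1/\tau$ of $Y_\sigma,Y_{\sigma'},\dots$ lie in $B$ and satisfy the same
equations. As $\phi$ is a contraction, $y_0=Y_\sigma(1/\tau)$. We take
$\widehat w=u^{-1}Y_\sigma$. Replacing $w$ by $-w$ changes only the
sign~$\sigma_0$, and replacing $w$ by $g(w)$ changes $\sigma$ to~$\sigma'$.
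This gives the two identities. Finally, $|y_0|_v=1$ in the finite case and
$|y_0|_v^2\ge3/4$ in the archimedean case, whence $|w/2|_v>1$.
\end{proof}

The \emph{length} of a polynomial with integer coefficients is the sum of the
absolute values of its coefficients. Let $w_1,\dots,w_n\in K'$ be preperiodic,
and let $F\in\Z[T,W_1,\dots,W_n]$ have length $L$ and total degree at most
$m$, where $m\ge1$. For each large~$v$, the Lemma provides a series
\[ F_v=F(u^{-1},\widehat w_1,\dots,\widehat w_n)\in u^{-m}\Z[[u]] . \]
We say that $F$ is \emph{small} (for $w_1,\dots,w_n$ and~$m$) if $F_v$ is
divisible by $u^m$ for every large~$v$.

On the disc $|u|<1/16$ we have
\begin{equation}\label{sup}
|u^mF_v(u)|\le 2^mL .
\end{equation}
Apply this to a single monomial. By Cauchy's inequality, the coefficients of
$u^{-m},\dots,u^{m-1}$ in its expansion are at most $2^m16^{2m}=512^m$ in
absolute value. We conclude that smallness is expressed by
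\begin{equation}\label{system}
\begin{gathered}
\text{at most $4ms$ homogeneous linear equations in the coefficients of $F$,}\\
\text{with integer coefficients of absolute value at most $512^m$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{runge}
If $F$ is small and $F(\tau,w_1,\dots,w_n)\ne0$, then
\[ h(\tau)\le\frac{\log L}{m}+8 . \]
\end{proposition}

\begin{proof}
Let $\alpha=F(\tau,w_1,\dots,w_n)$. If $v$ is finite, then
$|\alpha|_v\le\max(1,|\tau|_v)^{-m}$. Indeed, for $v$ large we have
$\alpha=F_v(1/\tau)$, and otherwise we use \eqref{size}.

Let $v$ be archimedean. If $v$ is large, then \eqref{sup} and the Schwarz
lemma give $|u^mF_v(u)|\le2^mL\,|16u|^{2m}$, so that
$|\alpha|_v\le512^mL\,|\tau|_v^{-m}$. If $v$ is not large, then
$|\alpha|_v\le36^mL$ by \eqref{size}. In both cases,
\[ |\alpha|_v\le(36\cdot32)^mL\,\max(1,|\tau|_v)^{-m}. \]
The product formula now gives $m\,h(\tau)\le\log L+m\log1152$.
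\end{proof}

We next recall what is known about the generic polynomial. Let $\Omega$ be an
algebraic closure of $\C(T)$. Over the subfield $\C(T^2)$, the map $g_T$ is
conjugate to $z^2+c$ with $c$ transcendental. It has
\[ \nu(p)=\sum_{d\mid p}\mu(p/d)2^d\ge2^{p-1} \]
points of period $p$ in~$\Omega$, and $0$ is not preperiodic. A finite set of
non-zero preperiodic points, of $g$ or of~$g_T$, will be called \emph{closed}
if it is stable under the map and under negation. An \emph{isomorphism} of
closed sets is a bijection which commutes with the maps.

\begin{theorem}\label{irr}
The points of period $p$ of $g_T$ are all conjugate over $\C(T^2)$. More
generally, every isomorphism between closed subsets of $\Omega$ is induced by
an automorphism of $\Omega$ over $\C(T^2)$.
\end{theorem}

\noindent
The first assertion is due to Bousch \cite{Bou}; see also \cite{Mo1}. The
second restates Doyle's theorem \cite[Theorem~1.7]{Do} that the curve $X_1(G)$
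is irreducible in characteristic~0 for every admissible graph~$G$. Here $G$ is
the graph of the map on a closed set, and $X_1(G)$ parametrizes the
polynomials $z^2+c$ together with a marked copy of $G$ among their preperiodic
points.

\section{Proofs of Theorems \ref{per} and \ref{count}}

We assume $(\star)$ throughout this section. Let $k$ be the integer for which
\[ 16s\le2^k<32s . \]
Then $k2^k=O(s\log2s)$.

For $G\in\Z[T,W_0,W_1,\dots]$, let $G^*\in\Q[T,W]$ be obtained by substituting
the iterate $g_T^j(W)$ for~$W_j$. If $a=\sum_{j\in I}2^j$ is the binary
expansion of $a\ge0$, put $e_a=(\prod_{j\in I}W_j)^*$. This polynomial has
degree $a$ in~$W$, with constant leading coefficient. Hence the $e_a$ form a
basis of $\Q[T,W]$ over $\Q[T]$.

The merit of this basis is that products have small coordinates. Replacing
$W_j^2$ by $T^2+4W_{j+1}$ in a monomial does not change its image in
$\Q[T,W]$. It multiplies the length by~5, and lowers the total degree in
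the~$W_j$. Consequently, if $G$ has total degree at most $m$ and length~$L$,
then
\begin{equation}\label{basis}
G^*=\sum_a\gamma_a(T)e_a,\qquad
\gamma_a\in\Z[T]\ \text{ of length at most }5^mL .
\end{equation}

Let $H\in\Q[T,W]$ be non-zero, and view it as a polynomial in~$W$. We say that
$\tau$ is \emph{regular} for $H$ if the leading coefficient of $H$ does not
vanish at~$\tau$, and if $H(\tau,W)$ has as many distinct roots in $\C$ as $H$
has in~$\Omega$.

\begin{proposition}\label{reg}
Let $G\in\Z[T,W_0,\dots,W_k]$ have total degree at most $4k$ and length
$e^{O(k)}$. Suppose that $H=G^*$ is non-zero, of degree $D<3\cdot2^k$ in~$W$.
Then $\tau$ is regular for~$H$.
\end{proposition}

\begin{proof}
A root of a non-zero polynomial of length $L$ in $\Z[T]$ has height at most
$\log L$. In view of $(\star)$, it therefore suffices to show that a
non-regular $\tau$ is a root of such a polynomial with $\log L=O(k2^k)$.

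The leading coefficient of $H$ is a constant multiple of~$\gamma_D$, which has
length $e^{O(k)}$ by \eqref{basis}. So we may suppose that
$\gamma_D(\tau)\ne0$, and that $D\ge1$.

Let $H'=\partial H/\partial W$. The derivative of $W_j^*$ is
$2^{-j}(W_0\cdots W_{j-1})^*$. Hence $2^kH'$ is the image of a polynomial with
integer coefficients, of total degree at most $5k$ and length $e^{O(k)}$.
Consider the map
\[ (A,B)\longmapsto AH+2^kBH',\qquad\deg_WA<D,\quad\deg_WB<D . \]
Each $e_a$ with $a<D$ is the image of a monomial of degree at most $k+2$. By
\eqref{basis}, the map is given in the bases $e_a$ by a square matrix of size
$2D$, whose entries lie in $\Z[T]$ and have length $e^{O(k)}$. Its minors
therefore have length at most $(2D)!\,e^{O(kD)}=e^{O(k2^k)}$.

Both over $\Q(T)$ and at $T=\tau$, the kernel of the map has dimension
$\deg\gcd(H,H')$. Thus the rank is $D$ plus the number of distinct roots. If
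$\tau$ is not regular, the rank drops at~$\tau$, and $\tau$ is a root of a
non-zero minor.
\end{proof}

We now prove Theorem~\ref{per}. Let $(w_i)$, $i\in\Z/p\Z$, be a cycle of
length $p$ in~$K'$, with $w_{i+1}=g(w_i)$. For each~$i$, we seek a non-zero
integral combination $F_i$ of the monomials
\[ T^l\prod_{j\in I}W_j,\qquad 0\le l\le k,\quad I\subset\{0,\dots,k-1\}, \]
which is small for $w_i,\dots,w_{i+k-1}$ and $m=2k$. According to
\eqref{system}, there are at most $8ks$ equations. The number of unknowns is
$(k+1)2^k$, which is more than twice as large. Siegel's lemma
\cite[Lemma~2.9.1]{BG} gives a non-zero solution whose entries are at most
$(k+1)2^k512^{2k}$ in absolute value. Thus $F_i$ has length $e^{O(k)}$. If it
did not vanish at $(\tau,w_i,\dots,w_{i+k-1})$, Proposition~\ref{runge} would
give $h(\tau)=O(1)$. Hence $P_i=F_i^*$ satisfies
\[ P_i(\tau,w_i)=0 . \]
Since the $e_a$ form a basis, $P_i$ is non-zero. Its degree in $W$ is less
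than~$2^k$.

Proposition~\ref{reg} applies to the product
\[ H_i=P_i(T,W)\,P_{i+1}(T,g_T(W)), \]
which is the image of $F_i(T,W_0,\dots,W_{k-1})F_{i+1}(T,W_1,\dots,W_k)$. So
$\tau$ is regular for~$H_i$. It follows that the monic square-free part of
$H_i$ has coefficients without pole at~$\tau$, and that it remains square-free
at $T=\tau$. By the implicit function theorem, the distinct roots of $H_i$ are
holomorphic functions of $T$ near~$\tau$, and they take distinct values
at~$\tau$. Exactly one of them takes the value~$w_i$; call it~$\xi_i$.

Each of the two factors of $H_i$ has a leading coefficient which is non-zero
at~$\tau$, and each vanishes at $(\tau,w_i)$. Each therefore has a root which
takes the value $w_i$ at~$\tau$, and this root must be~$\xi_i$:
\[ P_i(T,\xi_i)=0,\qquad P_{i+1}(T,g_T(\xi_i))=0 . \]
The second equation shows that $g_T(\xi_i)$ is a root of $H_{i+1}$. Its value
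at $\tau$ is $w_{i+1}$, so that
\[ g_T(\xi_i)=\xi_{i+1}\qquad(i\in\Z/p\Z). \]
The $\xi_i$ are distinct because the $w_i$ are. Thus $\xi_0$ is a point of
period $p$ of~$g_T$. As a root of~$P_0$, it has degree less than $2^k$ over
$\C(T)$, and hence less than $2^{k+1}$ over $\C(T^2)$. By Theorem~\ref{irr},
\[ 2^{p-1}\le\nu(p)<2^{k+1}. \]
Therefore $p\le k+1<\log_2s+6$. This proves Theorem~\ref{per}, and indeed
proves it for the cycles in~$K'$.

\medskip
We turn to Theorem~\ref{count}. Let $\Pi$ be the set of preperiodic points of
$g$ in~$K'$. By the Lemma, $0\notin\Pi$, so that $\Pi$ is closed. Let
$Q=\{\pm w_1,\dots,\pm w_n\}$ be a closed subset with $2n>0$ elements. Write
$g(w_i)=\epsilon_iw_{\pi(i)}$ with $\epsilon_i=\pm1$. In the complex
projective space with coordinates $U,T,W_1,\dots,W_n$, let $X$ be the scheme
defined by
\[ W_i^2=T^2+4\epsilon_iW_{\pi(i)}U\qquad(1\le i\le n). \]
The hyperplane $U=0$ meets $X$ in the $2^n$ points $W_i=\pm T$. Hence $X$ is a
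curve and a complete intersection. Its dualizing sheaf is
$\omega_X=\cO_X(n-2)$, and every section of $\cO_X(m)$ comes from a form of
degree~$m$.

By the Jacobian criterion, $X$ is smooth at the points with $U=0$, and $u=U/T$
is a local parameter there. For each large~$v$, the identities of the Lemma
show that $(u^{-1},\widehat w_1,\dots,\widehat w_n)$ is the expansion of the
affine coordinates $T/U$, $W_i/U$ at one of these points. We denote this point
by~$\infty_v$.

Let $x=(1:\tau:w_1:\dots:w_n)$. A tangent vector at $x$ in the chart $U=1$
with $dT=0$ satisfies $(w_i/2)\,dW_i=\epsilon_i\,dW_{\pi(i)}$ for all~$i$.
These equations are defined over~$K'$. They have no non-zero solution, as one
sees by taking $|dW_i|_v$ maximal at a large place and using $|w_i/2|_v>1$.
So $X$ is smooth at~$x$. Let $Z$ be the irreducible component through~$x$, and
let $\delta(Q)$ be its degree.

\begin{proposition}\label{closed}
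If $\delta(Q)\ge8s$, then $h(\tau)=O\bigl(s(n+\log2s)\bigr)$.
\end{proposition}

\begin{proof}
Take $m=2n$. Let $E$ be the reduced divisor formed by the points~$\infty_v$,
so that $\deg E\le2s$, and put $\cL=\cO_X(m)(-2mE)$.

We claim that some section of $\cL$ is non-zero at~$x$. If not, then
$h^1(\cL(-x))=h^1(\cL)+1$. By Serre duality, $\omega_X\otimes\cL^{-1}(x)$ then
has a section which does not vanish at~$x$. The degree of this line bundle on
$Z$ is consequently non-negative. But that degree is at most
\[ (n-2-m)\,\delta(Q)+4ms+1\le-8s(n+2)+8ns+1<0 . \]
This proves the claim.

A section of $\cL$ comes from a polynomial $F\in\C[T,W_1,\dots,W_n]$ of degree
at most $m$ which, as a function on~$X$, vanishes to order at least $m$ at
each~$\infty_v$. Thus the system \eqref{system} has a complex solution with
$F(\tau,w_1,\dots,w_n)\ne0$. Let $r\le4ms$ be the rank of the system. By
Cramer's rule, the space of solutions is spanned by integer vectors which have
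at most $r+1$ non-zero entries, each of absolute value at most
$r!\,512^{mr}$. One of these vectors gives a small polynomial which does not
vanish at $(\tau,w_1,\dots,w_n)$. Its length satisfies
\[ \log L=O\bigl(ms\,(m+\log2s)\bigr), \]
and Proposition~\ref{runge} completes the proof.
\end{proof}

\begin{proposition}\label{degree}
For every integer $l\ge4$, one has
\[ \log_2\delta(Q)\ge(1-3/l)\,n-3\cdot2^{l+1}-1 . \]
\end{proposition}

\begin{proof}
We work in the chart $U=1$. The degree $\delta(Q)$ is the degree of the
function field $\C(Z)$ over $\C(T)$; we embed this field in~$\Omega$. The
functions $\pm W_i$ on $Z$ are distinct, since their values at $x$ are
distinct. They form a closed subset of $\Omega$ isomorphic to~$Q$. By
Theorem~\ref{irr}, the degree of the field which they generate over $\C(T^2)$
is the number $e(Q)$ of isomorphisms from $Q$ to closed subsets of~$\Omega$.
Hence $\delta(Q)\ge e(Q)/2$.

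Suppose that $Q$ contains $a_p$ cycles of length~$p$, and that $b$
non-periodic points lie in $g(Q)$. Since $g$ is two-to-one on~$Q$, we have
$n=b+\sum pa_p$. To map $Q$ into~$\Omega$, we first place the cycles; this
determines the images of their negatives. We then treat the $b$ points in
order of increasing distance from the cycles. For each of them, there are two
ways to place its pair of preimages. With $R_p=\nu(p)/p$, this gives
\[ e(Q)=2^b\prod_p p^{a_p}\frac{R_p!}{(R_p-a_p)!}. \]
Now $R!/(R-a)!\ge(R!)^{a/R}\ge(R/4)^a$, and $\nu(p)/4\ge2^{p-3}$. Hence
\[ \log_2e(Q)\ge n-3\sum a_p . \]
Finally, there are at most $2^{l+1}$ cycles of length at most~$l$, and $Q$
contains at most $n/l$ longer ones.
\end{proof}

Proposition~\ref{degree} with $l=6$ gives a positive integer $n_0=O(\log2s)$
such that $\delta(Q)\ge8s$ whenever $n\ge n_0$. Suppose that $\Pi$ has at
least $2n_0$ elements. A proper closed subset of $\Pi$ can always be enlarged,
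either by a cycle together with its negative, or by a pair $\pm w$ whose image
is already present. By Theorem~\ref{per}, which we proved over~$K'$, such a
step increases $n$ by less than $\log_2s+6$. Starting from the empty set, we
thus reach a closed set with
\[ n_0\le n<n_0+\log_2s+6 . \]
Proposition~\ref{closed} then gives $h(\tau)=O(s\log2s)$, contrary
to~$(\star)$.

It follows that $\Pi$ has $2n$ elements with $n<n_0$. If $n>0$, we apply
Proposition~\ref{closed} to $\Pi$ itself, and $(\star)$ forces
$\delta(\Pi)<8s$. By Proposition~\ref{degree},
\[ N\le2n\le\frac{2}{1-3/l}\bigl(\log_2s+3\cdot2^{l+1}+4\bigr) \]
for every $l\ge4$. Choosing $l$ large in terms of $\epsilon$, we obtain
Theorem~\ref{count}.

\section{Degrees of periodic points}

Because $C$ does not depend on the field, Theorem~\ref{per} may be applied to
the field generated by a periodic point. One obtains in this way a lower bound
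for the degree which holds for all periods at once.

\begin{proposition}
There is an absolute constant $\kappa>0$ with the following property. If $c$
is a rational integer with $|c|\ge16$, then every point of period $p$ of
$z^2+c$ has degree over $\Q$ at least
\[ \min\Bigl(2^{p-6},\ \kappa\,\frac{\log|c|}{\log\log|c|}\Bigr). \]
\end{proposition}

\begin{proof}
Let $K$ be the field generated by the point, and let $D$ be its degree. Since
$c$ is integral, $s\le D$. Suppose that $D<2^{p-6}$. Then $p>\log_2s+6$, so
that $(\star)$ fails. Writing $h=\log|c|$, we get $h\le CD\log2D$. Either
$D\ge h$, or else $\log2D\le2\log h$ and $D\ge h/(2C\log h)$.
\end{proof}

The same fields show that our bounds are sharp. Fix~$p$, let $c$ be a large
integer, and let $K$ be generated by a point of period~$p$. Then
$s\le[K:\Q]\le2^p$, so that $(\star)$ holds once $c$ is large enough. The
field $K$ contains a cycle of length $p\ge\log_2s$, as well as its negative,
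and hence $N\ge2\log_2s$. By Theorem~\ref{per}, $s$ tends to infinity
with~$p$. Thus the leading terms in Theorems \ref{per} and \ref{count} cannot
be improved uniformly in~$K$.

\begin{remark}
Some lower bound for $h(c)$ is needed when $K$ varies: if $c=0$ and $K$ is a
cyclotomic field, then $N>s$. For fixed~$K$, on the other hand,
Conjecture~\ref{ubc} predicts that $(\star)$ can be omitted and that $\log s$
can be replaced by a constant. We obtain neither improvement. In particular,
our argument says nothing about those $c\in\Q$ of height $h$ whose denominator
has a number of prime factors comparable to $h/\log h$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Be} R.~L. Benedetto, \emph{Preperiodic points of polynomials over
global fields}, J. Reine Angew. Math. \textbf{608} (2007), 123--153.

\bibitem{BP} Yu. Bilu and P. Parent, \emph{Serre's uniformity problem in the
split Cartan case}, Ann. of Math. \textbf{173} (2011), 569--584.

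\bibitem{Bo} E. Bombieri, \emph{On Weil's ``th\'eor\`eme de
d\'ecomposition''}, Amer. J. Math. \textbf{105} (1983), 295--308.

\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine
Geometry}, Cambridge University Press, 2006.

\bibitem{Bou} T. Bousch, \emph{Sur quelques probl\`emes de dynamique
holomorphe}, thesis, Universit\'e de Paris-Sud, Orsay, 1992.

\bibitem{CG} G.~S. Call and S.~W. Goldstine, \emph{Canonical heights on
projective space}, J. Number Theory \textbf{63} (1997), 211--243.

\bibitem{Do} J.~R. Doyle, \emph{Dynamical modular curves for quadratic
polynomial maps}, Trans. Amer. Math. Soc. \textbf{371} (2019);
arXiv:1707.02257.

\bibitem{FPS} E.~V. Flynn, B. Poonen and E.~F. Schaefer, \emph{Cycles of
quadratic polynomials and rational points on a genus-2 curve}, Duke Math. J.
\textbf{90} (1997), 435--463.

\bibitem{Le} A. Levin, \emph{Rational preimages in families of dynamical
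systems}, Monatsh. Math. \textbf{168} (2012); arXiv:1109.6076.

\bibitem{Lo} N.~R. Looper, \emph{Dynamical uniform boundedness and the
$abc$-conjecture}, Invent. Math. \textbf{225} (2021), 1--44.

\bibitem{Mo1} P. Morton, \emph{On certain algebraic curves related to
polynomial maps}, Compositio Math. \textbf{103} (1996), 319--350.

\bibitem{Mo2} P. Morton, \emph{Arithmetic properties of periodic points of
quadratic maps, II}, Acta Arith. \textbf{87} (1998), 89--102.

\bibitem{MS} P. Morton and J.~H. Silverman, \emph{Rational periodic points of
rational functions}, Internat. Math. Res. Notices (1994), no.~2, 97--110.

\bibitem{St} M. Stoll, \emph{Rational 6-cycles under iteration of quadratic
polynomials}, LMS J. Comput. Math. \textbf{11} (2008), 367--380.

\bibitem{Zh} R. Zhang, \emph{Dynamical uniform boundedness for unicritical
polynomials}, preprint, 2026, arXiv:2609.13431.

\end{thebibliography}

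\end{document}
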